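\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[inner=3cm,outer=3cm]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\operatorname{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tD}{\widetilde{\mathbb{D}}}

\begin{document}

\title[A one-dimensional proof of the carr\'e du champ bound]{A one-dimensional proof of the carr\'e du champ bound for Hilbert-valued Gaussians}
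\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bourguin and Campese which bounds the distance between a Hilbert-valued random variable and a Gaussian in terms of a carr\'e du champ. The proof consists in differentiating the characteristic function of a real random variable and applying Fej\'er's theorem. It needs no Stein equation and no abstract Wiener space, and it uses the diffusion property only for the sine and cosine of one real random variable. The same derivative yields the finite-dimensional Wasserstein bound, with a constant that does not depend on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

A non-linear functional can often be shown to be nearly Gaussian by comparing its carr\'e du champ with the covariance of the limit. For functionals of a Gaussian process with values in $\R^d$, this is the Malliavin--Stein method of Nourdin and Peccati (see~\cite{NP}).

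Bourguin and Campese extended the method to random variables with values in a separable Hilbert space $K$, defined on a Dirichlet structure with generator $L$ and carr\'e du champ $\Gamma$. Their main result is \cite[Theorem 3.2]{BC}. It says that if $F$ is centered and in the domain of $\Gamma$, and $Z$ is a centered, non-degenerate Gaussian with covariance operator $S$, then
\begin{equation}
\label{eq:BC1}
d_2(F,Z) \leq \frac12 \norm{\Gamma(F,-L^{-1}F)-S}_{L^2(\Omega;\HS)}
\end{equation}
and, when $K$ has finite dimension $d$,
\begin{equation}
\label{eq:BC2}
d_W(F,Z) \leq \sqrt{d\norm{S}_{\op}}\,\norm{S^{-1}}_{\op}\norm{\Gamma(F,-L^{-1}F)-S}_{L^2(\Omega;\HS)}.
\end{equation}
The notation is explained in Section~\ref{sec:prelim}.

In this paper, we derive both inequalities from a calculation in dimension one. An exponential test function $h=\me^{\mi\ip{\cdot,u}}$ depends on $F$ only through the real random variable $\ip{F,u}$. For such $h$, one scalar integration by parts gives
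\begin{equation}
\label{eq:path}
\frac{d}{dt}\E h(X_t) = t \E\ip{\Gamma(F,-L^{-1}F)-S,\nabla^2h(X_t)}_{\HS},
\qquad X_t=tF+\sqrt{1-t^2}\,Z,
\end{equation}
where $Z$ is independent of the Dirichlet structure. This formula is linear in $h$, so it holds for trigonometric polynomials, and by Fej\'er's theorem no other test functions are needed. Nothing is lost in the constants, because absolute values are taken only after summing over the frequencies. In fact, Theorem~\ref{thm:main} is somewhat stronger than the original: the $L^2$-norms become $L^1$-norms, $Z$ may be degenerate in~\eqref{eq:BC1}, and the constant in~\eqref{eq:BC2} becomes $\norm{S^{-1}}_{\op}^{1/2}$.

The existing proofs of such bounds are of two kinds. The one in~\cite{BC} rests on Shih's solution of the Stein equation on an abstract Wiener space~\cite{Shih}, on estimates for that solution, and on a chain rule for the $K$-valued carr\'e du champ. D\"uker and Zoubouloglou~\cite{DZ} obtain a trace norm version on Wiener space along the same lines. The second and shorter kind is the smart path method, to which formula~\eqref{eq:path} belongs. It is carried out in \cite[Theorem 6.1.2]{NP} for Wiener functionals in $\R^d$, in \cite[Proposition 2]{BBCP} for two Hilbert-valued Gaussians, and in~\cite{BC25} for Banach-valued Wiener functionals. That method differentiates $h(X_t)$ for a general $h$ and then integrates by parts twice, once in the vector $F$ and once in the vector $Z$. In infinite dimension, it must therefore be preceded by the construction of a vector-valued calculus, or else by a projection and smoothing of $h$. We arrange the projection and smoothing so that they produce trigonometric polynomials, and a single scalar integration by parts then replaces the two vector ones. The bound~\eqref{eq:BC2}, for which \cite{BC} and \cite[Theorem 6.1.1]{NP} use a further estimate on the Stein solution, is obtained by rewriting the same derivative.

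The individual ideas have precedents. Differential equations for characteristic functions were used for normal approximation by Tikhomirov~\cite{T} and, on Wiener space, by Nualart and Ortiz-Latorre~\cite{NO}. Checking an interpolation identity on exponentials is a known way of proving covariance representations for Gaussian and infinitely divisible laws (see~\cite{HPS,BGH}). Formula~\eqref{eq:first} below is a form of the score representation of Ledoux, Nourdin and Peccati, who deduced a dimension-free Wasserstein bound from it (\cite[Proposition 3.1]{LNP}; see \cite[Lemma 4]{K} for general covariances). Our contribution is the reduction of the whole Hilbert-valued theorem to the scalar identity~\eqref{eq:scalar}.

Section~\ref{sec:prelim} fixes the distances (Subsection~\ref{sec:dist}), describes the Dirichlet structure (Subsection~\ref{sec:dir}) and approximates test functions (Subsection~\ref{sec:trig}). The theorem is proved in Section~\ref{sec:main}.

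\section{Preliminaries}
\label{sec:prelim}

\subsection{Probability metrics on Hilbert spaces}
\label{sec:dist}

Let $K$ be a real separable Hilbert space with an orthonormal basis $(e_j)$. We write $x_j=\ip{x,e_j}$ and denote by $K_0$ the set of finite linear combinations of the $e_j$. The operator, Hilbert--Schmidt and trace norms are $\norm{\cdot}_{\op}$, $\norm{\cdot}_{\HS}$ and $\norm{\cdot}_{\mathcal S_1}$. When complex scalars occur, inner products are extended bilinearly.

For integrable $K$-valued random variables $X$ and $Y$, the Wasserstein distance $d_W(X,Y)$ is the supremum of $\abs{\E h(X)-\E h(Y)}$ over all $1$-Lipschitz functions $h\colon K\to\R$. The distance $d_2(X,Y)$ of~\cite{BC} is the supremum over those $1$-Lipschitz $h$ which are twice Fr\'echet differentiable and satisfy $\sup_x\norm{\nabla^2h(x)}_{\HS}\leq1$.

A centered Gaussian $Z$ on $K$ with covariance operator $S$ satisfies $\E\norm{Z}^2=\operatorname{tr}S<\infty$ and
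\begin{equation}
\label{eq:gauss}
\E\me^{\mi\ip{Z,w}}=\me^{-\ip{Sw,w}/2},\qquad w\in K.
\end{equation}

\subsection{Dirichlet structures}
\label{sec:dir}

As in~\cite{BC}, we are given a Dirichlet structure on $L^2(\Omega;\R)$. Its carr\'e du champ is a symmetric, positive, bilinear map $\tG\colon\tD\times\tD\to L^1(\Omega;\R)$. Its generator $\tL$ has a bounded pseudo-inverse $\tL^{-1}$, with values in $\operatorname{dom}\tL\subseteq\tD$, such that $\tL\tL^{-1}f=f-\E f$. We use two of the defining properties.
\begin{itemize}
\item[-] \emph{Diffusion property in one variable.} If $f,g\in\tD$ and $\varphi\in C^1(\R)$ is Lipschitz, then $\varphi(f)\in\tD$ and $\tG(\varphi(f),g)=\varphi'(f)\tG(f,g)$.
\item[-] \emph{Integration by parts.} If $f\in\tD$ and $g\in\operatorname{dom}\tL$, then $\E\tG(f,g)=-\E(f\tL g)$.
\end{itemize}
For centered $f\in\tD$, they give
\begin{equation*}
\E(f\varphi(f))=\E\tG(\varphi(f),-\tL^{-1}f)=\E\big(\varphi'(f)\tG(f,-\tL^{-1}f)\big).
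\end{equation*}
Taking $\varphi(x)=\cos tx$ and $\varphi(x)=\sin tx$, we get
\begin{equation}
\label{eq:scalar}
\E\big(f\me^{\mi tf}\big)=\mi t\E\big(\tG(f,-\tL^{-1}f)\,\me^{\mi tf}\big),\qquad t\in\R.
\end{equation}

The $K$-valued objects are needed only to state the theorem. The domain $\mathbb D$ consists of all $F\in L^2(\Omega;K)$ with $F_j\in\tD$ for every $j$ and $\sum_j\E\tG(F_j,F_j)<\infty$. The operator $L^{-1}$ acts as $\tL^{-1}$ on each coordinate. It maps $L^2(\Omega;K)$ into $\mathbb D$, by integration by parts and the boundedness of $\tL^{-1}$. For $F,G\in\mathbb D$, the random self-adjoint operator $\Gamma(F,G)$ is given by
\begin{equation*}
\ip{\Gamma(F,G)e_j,e_k}=\tfrac12\big(\tG(F_j,G_k)+\tG(F_k,G_j)\big).
\end{equation*}
The Cauchy--Schwarz inequality for $\tG$ gives $\norm{\Gamma(F,G)}_{\HS}^2\leq\sum_j\tG(F_j,F_j)\sum_k\tG(G_k,G_k)$. Hence $\Gamma$ takes values in $L^1(\Omega;\HS)$ and is continuous for the Dirichlet norm. It is thus the operator of~\cite{BC}, which is defined by the same formula on finite sums and then extended. By bilinearity,
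\begin{equation}
\label{eq:quad}
\ip{\Gamma(F,-L^{-1}F)u,u}=\tG(f,-\tL^{-1}f)\qquad\text{for $u\in K_0$ and $f=\ip{F,u}$.}
\end{equation}

\subsection{Trigonometric polynomials}
\label{sec:trig}

A \emph{trigonometric polynomial} on $K$ is a real-valued function which is a finite complex linear combination of exponentials $\me^{\mi\ip{\cdot,u}}$ with $u\in K_0$.

We use Fej\'er's theorem in the following form (see \cite[Chapter 3]{G}). If $g\colon\R^m\to\R$ is continuous and periodic in each variable, then its convolutions with the product Fej\'er kernels are trigonometric polynomials and converge uniformly to $g$. These kernels are probability densities on a period cell, so each convolution is an average of translates of $g$.

\begin{lemma}
\label{lem:trig}
Let $h\colon K\to\R$ be $1$-Lipschitz. There are $1$-Lipschitz trigonometric polynomials $h_n$ such that $\E h_n(X)\to\E h(X)$ for every integrable $K$-valued $X$. If $h$ is twice Fr\'echet differentiable with $\norm{\nabla^2h}_{\HS}\leq1$ on $K$, then also $\norm{\nabla^2h_n}_{\HS}\leq1+1/n$ on $K$.
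\end{lemma}

\begin{proof}
Let $m=\min(n,\dim K)$ and set
\begin{equation*}
s_n(x)=\sum_{j=1}^m n\sin(x_j/n)\,e_j,\qquad g_n=h\circ s_n.
\end{equation*}
The maps $s_n$ are $1$-Lipschitz and converge pointwise to the identity on $K_0$, hence on $K$. So the $g_n$ are $1$-Lipschitz and converge pointwise to $h$. Under the additional assumption we have, for $j,k\leq m$,
\begin{equation}
\label{eq:hess}
\partial_{jk}g_n(x)=\cos\frac{x_j}{n}\,\cos\frac{x_k}{n}\;(\partial_{jk}h)(s_n(x))-\frac{\delta_{jk}}{n}\,\sin\frac{x_j}{n}\;(\partial_jh)(s_n(x)),
\end{equation}
and therefore $\norm{\nabla^2g_n}_{\HS}\leq1+1/n$.

As $g_n$ is a periodic function of $x_1,\dots,x_m$, some average $h_n$ of its translates is a trigonometric polynomial with $\sup\abs{h_n-g_n}\leq1/n$. Averaging preserves the Lipschitz bound. It also preserves the Hessian bound, since the boundedness of the derivatives allows us to differentiate under the integral. Finally, $h_n\to h$ pointwise and $\abs{h_n(x)}\leq\abs{h(0)}+1+\norm{x}$, so dominated convergence applies.
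\end{proof}

\section{The carr\'e du champ bound}
\label{sec:main}

We can now state and prove the main result.

\begin{theorem}
\label{thm:main}
Let $Z$ be a centered Gaussian on $K$ with covariance operator $S$, let $F\in\mathbb D$ be centered, and put $A=\Gamma(F,-L^{-1}F)-S$. Then
\begin{equation}
\label{eq:d2}
d_2(F,Z)\leq\frac12\E\norm{A}_{\HS}.
\end{equation}
If $K$ is finite-dimensional and $Z$ is non-degenerate, then
\begin{equation}
\label{eq:dW}
d_W(F,Z)\leq\norm{S^{-1}}_{\op}^{1/2}\E\norm{A}_{\HS}.
\end{equation}
In particular, \eqref{eq:BC1} and~\eqref{eq:BC2} hold.
\end{theorem}

\begin{proof}
Passing to a product space, we may take $Z$ independent of $(F,A)$. For $t\in[0,1]$, let $X_t=tF+\sqrt{1-t^2}\,Z$.

Consider first $h=\me^{\mi\ip{\cdot,u}}$ with $u\in K_0$, and write $f=\ip{F,u}$ and $v=\ip{Su,u}$. By~\eqref{eq:gauss},
\begin{equation*}
Y_t:=\E\big(h(X_t)\mid F,A\big)=\me^{\mi tf-(1-t^2)v/2}.
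\end{equation*}
Since $\abs{\partial_tY_t}\leq\abs f+v$, the function $t\mapsto\E h(X_t)=\E Y_t$ is $C^1$ on $[0,1]$. By~\eqref{eq:quad}, we have $\tG(f,-\tL^{-1}f)=v+\ip{Au,u}$, so that~\eqref{eq:scalar} gives
\begin{equation}
\label{eq:key}
\frac{d}{dt}\E h(X_t)=\E\big((\mi f+tv)Y_t\big)=-t\E\big(\ip{Au,u}Y_t\big).
\end{equation}
As $\nabla^2h=-h\,u\otimes u$, this says that
\begin{equation}
\label{eq:second}
\frac{d}{dt}\E h(X_t)=t\E\ip{A,\nabla^2h(X_t)}_{\HS}.
\end{equation}
Both sides are linear in $h$, so~\eqref{eq:second} holds for every trigonometric polynomial $h$. Integrating over $[0,1]$ and using the Cauchy--Schwarz inequality, we get
\begin{equation*}
\abs{\E h(F)-\E h(Z)}\leq\frac12\,\sup_x\norm{\nabla^2h(x)}_{\HS}\,\E\norm{A}_{\HS}.
\end{equation*}
Lemma~\ref{lem:trig} now yields~\eqref{eq:d2}.

Suppose next that $K$ is finite-dimensional and $S$ is invertible, and return to $h=\me^{\mi\ip{\cdot,u}}$. The gradient of~\eqref{eq:gauss} at $w=\sqrt{1-t^2}\,u$ gives $\E\big(h(X_t)S^{-1}Z\mid F,A\big)=\mi\sqrt{1-t^2}\,Y_t\,u$. As $\nabla h=\mi hu$, for $t<1$ we can therefore also write~\eqref{eq:key} as
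\begin{equation}
\label{eq:first}
\frac{d}{dt}\E h(X_t)=\frac{t}{\sqrt{1-t^2}}\E\ip{AS^{-1}Z,\nabla h(X_t)}.
\end{equation}
This too extends to trigonometric polynomials by linearity. Since $\int_0^1t(1-t^2)^{-1/2}\,dt=1$, Lemma~\ref{lem:trig} yields $d_W(F,Z)\leq\E\norm{AS^{-1}Z}$. Then~\eqref{eq:dW} follows from the conditional Jensen inequality and
\begin{equation*}
\E\big(\norm{AS^{-1}Z}^2\mid A\big)=\operatorname{tr}(AS^{-1}A)\leq\norm{S^{-1}}_{\op}\norm{A}_{\HS}^2.
\end{equation*}
The last assertion holds because $\E\norm{A}_{\HS}\leq\norm{A}_{L^2(\Omega;\HS)}$ and $\norm{S}_{\op}\norm{S^{-1}}_{\op}\geq1$.
\end{proof}

It is stated separately in \cite[Lemma 3.1]{BC} that convergence in $d_2$ implies convergence in distribution. Bassetti, Bourguin, Campese and Peccati \cite[Theorem 1]{BBCP} have shown that this fails when $\dim K=\infty$. The implication does hold for the larger distance $d_2^{\op}$, defined like $d_2$ but with the condition $\sup_x\norm{\nabla^2h(x)}_{\op}\leq1$ (see \cite[Theorem 2.4]{GL} and~\cite{BBCP}). Our proof covers this distance as well, and so extends \cite[Theorem 3.1]{DZ} from Wiener space to Dirichlet structures.

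\begin{corollary}
For $F$, $Z$ and $A$ as in~\eqref{eq:d2}, one has $d_2^{\op}(F,Z)\leq\frac12\E\norm{A}_{\mathcal S_1}$.
\end{corollary}

\begin{proof}
The first term in~\eqref{eq:hess} is the Hessian of $h$ multiplied on both sides by a diagonal contraction, and the second has operator norm at most $1/n$. Hence Lemma~\ref{lem:trig} remains true with $\norm{\cdot}_{\op}$ in place of $\norm{\cdot}_{\HS}$. It now suffices to use $\abs{\ip{A,B}_{\HS}}\leq\norm{A}_{\mathcal S_1}\norm{B}_{\op}$ in~\eqref{eq:second}.
\end{proof}

We close with two comments on the statement of Theorem~\ref{thm:main}.

\begin{remark}\hfill
\begin{enumerate}[(i)]
\item The hypothesis $\E F=0$ is left implicit in \cite[Theorem 3.2]{BC}, whose proof uses it in the form $F=LL^{-1}F$. It cannot be omitted: on the Ornstein--Uhlenbeck structure over $\R$, with $Z$ the coordinate variable, $F=Z+1$ has $A=0$. For arbitrary $F\in\mathbb D$, all the bounds above hold with $\norm{\E F}$ added on the right. Indeed, centering $F$ does not change $A$, and the test functions are $1$-Lipschitz.
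\item The constant $1/2$ in~\eqref{eq:d2} is optimal. For $K=\R$, $F=0$ and $S=\sigma^2$, the right-hand side is $\sigma^2/2$, while $h=\cos$ gives $d_2(F,Z)\geq1-\me^{-\sigma^2/2}$. The ratio of these two quantities tends to one as $\sigma\to0$.
\end{enumerate}
\end{remark}

\end{document}
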